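\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\def\R{{\widetilde{R}}}
\def\red{{\mathrm{red}}}
\def\GapP{{\mathsf{GapP}}}
\def\ShP{{\mathsf{\#P}}}
\def\CeP{{\mathsf{C_{=}P}}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Universality of the Coefficients of\\[2mm] the Kazhdan-Lusztig $R$-Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $R_{u,v}(q)$ be the Kazhdan-Lusztig $R$-polynomial of two elements of a Coxeter group. Its coefficients are signed counts of Bruhat paths. We show that the cancellation in these counts is as complicated as it can be. Every function in $\GapP$, that is, every difference of two counting functions, is realized exactly by coefficients of $R$-polynomials of right-angled Coxeter groups. Moreover, every finite sequence of integers occurs as a run of consecutive coefficients. For the symmetric group we consider the reduced $R$-polynomials, obtained by dividing out the power of $q-1$ forced by the reflection length. They include the rational $q$-Catalan numbers. We prove that their coefficients realize every function in $\GapP$ up to a power of two. In both settings the vanishing of a coefficient is $\CeP$-complete. Consequently, unless the polynomial hierarchy collapses, the absolute values of these coefficients have no combinatorial interpretation, and no efficient sign reversing involution removes the cancellation.
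\end{abstract}

\section{Introduction}

Let $W$ be a Coxeter group with length function $\ell$. For $u\le v$ in the Bruhat order, put $\ell(u,v)=\ell(v)-\ell(u)$, and let $R_{u,v}(q)$ be the $R$-polynomial of Kazhdan and Lusztig \cite{KL}. Dyer \cite{Dyer} proved that
\begin{equation}\label{dyer}
R_{u,v}(q)=\sum_{\Delta}q^{\frac{\ell(u,v)-\ell(\Delta)}{2}}(q-1)^{\ell(\Delta)},
\end{equation}
where $\Delta$ runs over the Bruhat paths from $u$ to $v$ that are increasing in a fixed reflection ordering, and $\ell(\Delta)$ is the number of arcs of $\Delta$. Deodhar \cite{Deodhar} gave a similar formula in terms of subwords. When the powers of $q-1$ are expanded, each coefficient becomes a signed count. The purpose of this paper is to decide whether the signs can be eliminated.

Brenti \cite{Brenti} posed a number of problems asking for combinatorial explanations of properties of $R$-polynomials. One of them was solved by Chen, Fan, Guo, Guo, Huang and Zhong \cite{CFGGHZ}, who found a simple involution on pairs of Bruhat paths that accounts for all the cancellation in the inversion formula. It is natural to hope for an involution that does the same for the coefficients of \eqref{dyer}. It would have to predict their signs, which need not alternate, as Boe \cite{Boe} observed. The recent proofs of the combinatorial invariance conjecture \cite{OpenAI,GGZZ} show that the coefficients depend only on the poset $[u,v]$, but they do not provide a cancellation-free rule.

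We show that no such rule is to be expected. Recall that $\ShP$ is the class of functions counting objects of polynomial size that can be recognized in polynomial time, and that $\GapP$ is the class of differences of two such functions. Following Ikenmeyer, Pak and Panova \cite{IPP}, we say that a function has a combinatorial interpretation if it lies in $\ShP$. Our first result, Theorem \ref{main1}, says that every function in $\GapP$ can be written as
\[
I\longmapsto [q^k]R_{e,v}(q),
\]
where a right-angled Coxeter group, a reduced word for $v$ and the integer $k$ are computed from $I$ in polynomial time. The same construction prescribes any number of consecutive coefficients. This is a local, signed counterpart of the theorem of Polo \cite{Polo} that every polynomial with nonnegative integer coefficients and constant term one is a Kazhdan-Lusztig polynomial.

Our second result concerns the symmetric group $S_N$. Let $\ell_T(w)$ be the least number of transpositions with product $w$. Every path in \eqref{dyer} has at least $\ell_T(vu^{-1})$ arcs, so
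\[
R^{\red}_{u,v}(q)=\frac{R_{u,v}(q)}{(q-1)^{\ell_T(vu^{-1})}}
\]
is a polynomial. We call it the reduced $R$-polynomial. Galashin and Lam \cite{GL} showed that when $vu^{-1}$ is an $N$-cycle it counts the points of an open Richardson variety modulo the torus, and that the rational $q$-Catalan numbers arise in this way. Theorem \ref{main2} says that the coefficients of the reduced $R$-polynomials realize every function in $\GapP$ up to a power of two. The consequences for combinatorial interpretations and for involutions are given in Corollary \ref{cor}.

Both theorems rest on one idea. We write an $R$-polynomial as the trace of a product of high powers of Hecke algebra generators. The two eigenvalues of each power split the polynomial into blocks. After multiplication by a second $R$-polynomial that vanishes at $q=-1$, these blocks are separated by runs of zeros. One block can then be read off by itself, and we arrange for it to be a signed count of independent sets or of matchings.

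Several ingredients have precedents. The use of a Markov trace to compute $R$-polynomials is taken from \cite{GL}. The braids of Lemma \ref{lorenz} generalize the T-braids of Birman and Kofman \cite{BK}. Free generators were adjoined to a Coxeter group, in order to make words reduced, by Bao and He \cite{BH}. Independent sets appear in the point counts of acyclic cluster varieties in the work of Lam and Speyer \cite{LS}. The encoding of satisfiability by an Euler characteristic is similar to that of Roune and S\'aenz-de-Cabez\'on \cite{RS}, and our matching gadget is in the spirit of Valiant \cite{Valiant}. The deduction of Corollary \ref{cor} follows \cite{IPP}, where the characters of $S_n$ are treated.

Two limitations should be stated. For the symmetric group we have not been able to replace $R^{\red}_{u,v}$ by $R_{u,v}$, because in our construction the power of $q-1$ is large enough to make the blocks overlap. Also, we prove nothing about the existence of a combinatorial interpretation of the Kazhdan-Lusztig polynomials $P_{u,v}$ themselves.

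\section{Preliminaries}

In this section, we recall the facts about $R$-polynomials and counting classes that we need. A general reference for Coxeter groups is Bj\"orner and Brenti \cite{BB}.

Let $(W,S)$ be a Coxeter system with identity $e$. Throughout the paper,
\[
z=q^{1/2},\qquad t=z-z^{-1},\qquad x=q^{-1}=z^{-2}.
\]
There are polynomials $\R_{u,v}(t)$ such that $R_{u,v}(q)=z^{\ell(u,v)}\R_{u,v}(t)$. They satisfy $\R_{u,u}=1$ and $\R_{u,v}=0$ for $u\not\le v$. If $s\in S$ and $vs<v$, then
\begin{equation}\label{rec}
\R_{u,v}=\begin{cases}\R_{us,vs}, & \text{if } us<u,\\ \R_{us,vs}+t\,\R_{u,vs}, & \text{if } us>u,\end{cases}
\end{equation}
see \cite[Section 5.3]{BB}. These polynomials are multiplicative under direct products of Coxeter groups, and they are unchanged on passing to a standard parabolic subgroup containing $u$ and $v$.

Let $F(t)$ be monic of degree $d$, and assume that all exponents in $F$ have the parity of $d$. Set
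\[
F^*(x)=z^{-d}F(z-z^{-1}).
\]
This is a polynomial in $x$ of degree $d$. We have $(FG)^*=F^*G^*$, $t^*=1-x$, and
\begin{equation}\label{star}
[q^{\ell(u,v)-j}]\,R_{u,v}(q)=[x^j]\,\R_{u,v}^{\,*}(x).
\end{equation}
In the same way, the coefficients of $R^{\red}_{u,v}$, read from the top, are those of $(\R_{u,v}/t^{\ell_T(vu^{-1})})^*$.

Define the Fibonacci polynomials by $f_0=0$, $f_1=1$ and $f_{k+1}=tf_k+f_{k-1}$. For $k\ge1$,
\begin{equation}\label{fib}
f_k=\frac{z^k-(-z)^{-k}}{z+z^{-1}},\qquad f_k^*=\frac{1-(-x)^k}{1+x}.
\end{equation}

Let $H$ be the Hecke algebra of $W$ over $\mathbb Z[z^{\pm1}]$, with generators $g_s$ satisfying the braid relations and $g_s^2=1+tg_s$. For a reduced word $w=s_1\cdots s_r$, write
\[
g_w=g_{s_1}\cdots g_{s_r},\qquad \bar g_w=g_{s_1}^{-1}\cdots g_{s_r}^{-1}.
\]
The elements $\bar g_w$ form a basis of $H$. Let $\theta(h)$ be the coefficient of $\bar g_e$ in $h$. This is the usual symmetrizing trace for the generators $g_s^{-1}$. Thus $\theta(hh')=\theta(h'h)$, and
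\begin{equation}\label{orth}
\theta(\bar g_w\bar g_{w'})=\begin{cases}1,&\text{if } ww'=e,\\0,&\text{otherwise.}\end{cases}
\end{equation}
The trace of a product of $L$ generators is a monic polynomial in $t$ of degree $L$, whose exponents have the parity of $L$. At $z=1$, the algebra $H$ becomes the group ring and $\theta$ becomes the coefficient of $e$. For $J\subseteq S$, let $W_J$ and $H_J$ be the corresponding parabolic subgroup and subalgebra.

\begin{lem}\label{trace}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] $g_v=\sum_u\R_{u,v}\,\bar g_u$, and hence $\R_{u,v}=\theta(g_vg_u^{-1})$.
\item[{\rm (ii)}] Let $a,b\in H_J$. If $w\notin W_J$, then $\theta(a\bar g_wb)=0$. If $s\in S\setminus J$, then $\theta(ag_sb)=t\,\theta(ab)$.
\item[{\rm (iii)}] For $k\ge1$, we have $g_s^k=f_{k+1}+f_k\bar g_s=f_{k-1}+f_kg_s$.
\end{itemize}
\end{lem}

\pf We have $g_s=\bar g_s+t$. So $\bar g_ug_s$ equals $\bar g_{us}$ if $us<u$, and equals $\bar g_{us}+t\bar g_u$ otherwise. Comparison with \eqref{rec} gives the first formula of (i). The second follows from \eqref{orth}, since $g_u^{-1}=\bar g_{u^{-1}}$. For (ii), note that $\theta(a\bar g_wb)=\theta(ba\bar g_w)$ and apply \eqref{orth}. Part (iii) follows by induction on $k$. \qed

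\medskip

We turn to counting classes, for which we refer to \cite{FFK,IPP}. A language is in $\CeP$ if it is the set of zeros of a function in $\GapP$. It is in $\mathsf{PP}$ if it is the set on which such a function is positive. For a formula $\varphi$ in conjunctive normal form, let $\#\varphi$ be its number of satisfying assignments. We use two known results. The first is the parsimonious form of the Cook-Levin theorem.

\begin{thm}\label{cook}
For every $f\in\GapP$, one can compute from $I$, in polynomial time, two formulas $\varphi_1,\varphi_0$ in conjunctive normal form such that $f(I)=\#\varphi_1-\#\varphi_0$.
\end{thm}

The second is due to Tarui \cite{Tarui}, see also \cite{IPP}.

\begin{thm}\label{tarui}
The polynomial hierarchy is contained in $\mathsf{NP}^{\CeP}$.
\end{thm}

Elements of a right-angled Coxeter group are given by reduced words, together with the commutation graph of the generators. Elements of $S_N$ are given in one-line notation. In both cases descents can be tested in polynomial time. By \eqref{rec}, the coefficients of $\R_{u,v}$ then count sequences of choices that can be checked in polynomial time. Expanding the powers of $t$, we see that the coefficients of $R_{u,v}$ and of $R^{\red}_{u,v}$ are functions in $\GapP$.

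\section{A realization theorem for right-angled groups}

In this section, we prove the following theorem.

\begin{thm}\label{main1}
\begin{itemize}
\item[{\rm (i)}] For every $f\in\GapP$, there is a polynomial time algorithm that computes from $I$ a right-angled Coxeter group $W$, an element $v\in W$ and an integer $k$ such that
\[
[q^k]\,R_{e,v}(q)=f(I).
\]
\item[{\rm (ii)}] For all integers $a_0,a_1,\ldots,a_M$, there exist such $W$, $v$ and $k$ with
\[
[q^{k-i}]\,R_{e,v}(q)=a_i,\qquad 0\le i\le M.
\]
They can be computed in polynomial time from the binary expansions of the $a_i$.
\end{itemize}
\end{thm}

The first step is to realize the trace of an arbitrary product of powers of generators. The point of the next lemma is that the exponent of $t$ depends on the number of powers, but not on their sizes.

\begin{lem}\label{free}
Let $s_1,\ldots,s_m$ be generators of a Coxeter group $W_0$, not necessarily distinct, and let $k_1,\ldots,k_m\ge1$. Let $W$ be the free product of $W_0$ with $m$ groups $\langle r_j\rangle$ of order two. Let $w_j=r_js_jr_j\cdots$ be the alternating word of length $k_j+1$, and put $w=w_1\cdots w_m$. Then
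\[
\R_{e,w}=t^m\,\theta(g_{s_1}^{k_1}\cdots g_{s_m}^{k_m}).
\]
\end{lem}

\pf We first recall that $\R_{u,v}=tf_d$ for $u<v$ in the infinite dihedral group, where $d=\ell(u,v)$. This follows from \eqref{rec} by induction on $\ell(v)$. If $us<u$, the difference of lengths is unchanged. If $us>u$, the right-hand side of \eqref{rec} is $t$ for $d=1$, it is $t^2$ for $d=2$, and it is $tf_{d-2}+t^2f_{d-1}=tf_d$ for $d\ge3$.

Consecutive letters of $w$ lie in different free factors, so this word is reduced and $\R_{e,w}=\theta(g_{w_1}\cdots g_{w_m})$. Fix $j$, and let $J$ consist of all generators other than $r_j$. The factors other than $g_{w_j}$ lie in $H_J$. The only elements of $W_J$ below $w_j$ are $e$ and $s_j$. By Lemma \ref{trace}, the trace is unchanged when $g_{w_j}$ is replaced by
\[
\R_{e,w_j}+\R_{s_j,w_j}\,\bar g_{s_j}=t\,(f_{k_j+1}+f_{k_j}\bar g_{s_j})=t\,g_{s_j}^{k_j}.
\]
Making this replacement for $j=1,\ldots,m$ in turn proves the lemma. \qed

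\medskip

Let $G$ be a graph on $\{1,\ldots,n\}$. Let $W_G$ be the right-angled Coxeter group with generators $s_1,\ldots,s_n$, in which two distinct generators commute exactly when the corresponding vertices are not adjacent. Write $g_i=g_{s_i}$.

\begin{lem}\label{indep}
For positive integers $k_i$ and $l_i$, we have
\[
\theta(g_1^{k_1}\cdots g_n^{k_n}\,g_1^{l_1}\cdots g_n^{l_n})=\sum_{A}\ \prod_{i\in A}f_{k_i}f_{l_i}\prod_{i\notin A}f_{k_i+1}f_{l_i+1},
\]
where $A$ ranges over the independent sets of $G$.
\end{lem}

\pf For $A\subseteq\{1,\ldots,n\}$, let $c_A$ be the product of the $s_i$ with $i\in A$, in increasing order. Expand both halves of the product by Lemma \ref{trace}(iii). By \eqref{orth}, the term containing $\bar g_{c_A}\bar g_{c_B}$ contributes only if $c_B=c_A^{-1}$. Two words with distinct letters represent the same element exactly when they have the same letters and each noncommuting pair occurs in the same order in both. Hence $c_B=c_A^{-1}$ if and only if $B=A$ and $A$ is independent. \qed

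\medskip

For example, let $G$ be the complete graph $K_4$ and let $c=s_1s_2s_3s_4$. The word $cc$ is reduced, and the lemma gives $\R_{e,c^2}=t^8+4t^6$. Since $t^2+4=(z+z^{-1})^2$, we obtain
\begin{equation}\label{k4}
\R_{e,c^2}^{\,*}=(1-x)^6(1+x)^2.
\end{equation}
We shall use this polynomial to clear the denominators in \eqref{fib}.

Now suppose that each vertex of $G$ is colored black or white. Define
\[
Z_G(x)=\sum_A(-1)^{b(A)}x^{w(A)},
\]
where $A$ ranges over the independent sets, and $b(A)$ and $w(A)$ are the numbers of black and white vertices in $A$.

\begin{lem}\label{window}
Let $G$ be a colored graph with $n$ vertices, and let $D\ge8n$ and $M\ge0$. In time polynomial in $D$ and $M$, one can construct an element $v$ of a right-angled Coxeter group and an integer $j$ such that
\[
[x^{j+i}]\,\R_{e,v}^{\,*}=[x^i]\,(1-x)^DZ_G(x),\qquad 0\le i\le M.
\]
\end{lem}

\pf Let $b$ be the number of black vertices. Choose even integers $L>D+n$ and $K>Lb+b+M$. Put $k_i=K$ for all $i$. Put $l_i=L$ if $i$ is black, and $l_i=K$ if $i$ is white. Lemmas \ref{free} and \ref{indep}, together with \eqref{fib}, give an element $w$ of a right-angled group such that
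\[
\R_{e,w}^{\,*}=\Big(\frac{1-x}{1+x}\Big)^{2n}\sum_A\ \prod_{i\in A}x(1-x^K)(1-x^{l_i})\prod_{i\notin A}(1+x^{K+1})(1+x^{l_i+1}).
\]
The factor $x$ appears because $f_{k_i}f_{l_i}$ has degree two less than $f_{k_i+1}f_{l_i+1}$.

Form the direct product of $w$ with $n$ copies of the element $c^2$ in \eqref{k4} and with $D-8n$ generators of groups of order two. Call the result $v$. It lies in a right-angled group, and the prefactor above becomes $(1-x)^D$.

Work modulo $x^K$. A white vertex then contributes $x$ if it lies in $A$, and $1$ otherwise. A black vertex contributes $x-x\cdot x^L$ if it lies in $A$, and $1+x\cdot x^L$ otherwise. Grouping the terms by the number of factors $x^L$, we get
\[
\R_{e,v}^{\,*}\equiv\sum_{a=0}^{b}x^{La}(1-x)^DY_a(x)\pmod{x^K},
\]
where $\deg Y_a\le n$ and $Y_b=x^bZ_G(x)$. The terms with $a<b$ have degree at most $L(b-1)+D+n<Lb$. So $j=Lb+b$ has the required property. \qed

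\medskip

It remains to see which polynomials have the form $Z_G$. By an \emph{expression} we mean a formula built, using additions and multiplications, from $x$, the constants $0$ and $\pm1$, and the numbers $\#\varphi$. The size of an expression includes the sizes of the formulas $\varphi$ that occur in it.

\begin{lem}\label{expr}
Given an expression, one can construct in polynomial time a colored graph $G$ such that $Z_G$ is its value. The number of vertices of $G$ is linear in the size of the expression. If $x$ does not occur, then all vertices are black.
\end{lem}

\pf The empty graph gives $1$, and the black complete graph $K_r$ gives $1-r$. So $0$, $-1$ and $-2$ are realized. The disjoint union of $G$ and $G'$ gives $Z_GZ_{G'}$. Their join gives $Z_G+Z_{G'}-1$. The black graph $K_2\sqcup K_3$ gives $2$, so the join of $G$, $G'$ and $K_2\sqcup K_3$ gives $Z_G+Z_{G'}$. An edge with one white end and one black end gives $x$.

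Let $\varphi$ have $\nu$ variables. Adjoin the clause $y\vee\neg y$ for each variable $y$. Take a black vertex for each literal and for each clause. Join $y$ to $\neg y$, and join each clause to its literals. Fix an independent set $B$ of literals, and sum over the sets of clauses that can be added to it. This sum is zero unless every clause contains a literal of $B$, that is, unless $B$ is a satisfying assignment. In that case $|B|=\nu$. So this graph gives $(-1)^\nu\#\varphi$, and a disjoint copy of $K_2$ corrects the sign if necessary. \qed

\medskip

\noindent{\it Proof of Theorem \ref{main1}.}
For (i), use Theorem \ref{cook} and Lemma \ref{expr} to find $G$ with $Z_G=f(I)$. Then apply Lemma \ref{window} with $M=0$ and $D=8n$, and use \eqref{star}.

For (ii), let $D\ge1$ and consider
\[
Z=\Big(\sum_{i=0}^Ma_ix^i\Big)\Big(\sum_{i=0}^M\binom{D+i-1}{i}x^i\Big).
\]
Then $(1-x)^DZ\equiv\sum_i a_ix^i\pmod{x^{M+1}}$. By Horner's rule, an integer with $\beta$ binary digits has an expression of size $O(\beta)$. So $Z$ has an expression of size $O(\sigma+(M+1)^2\log(D+M+1))$, where $\sigma$ is the total length of the input. The graph of Lemma \ref{expr} has a number $n$ of vertices of the same order. Since this bound is logarithmic in $D$, some $D$ that is polynomial in $\sigma$ satisfies $D\ge8n$. Lemma \ref{window} and \eqref{star} now finish the proof. \qed

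\section{Reduced $R$-polynomials of $S_N$}

In this section, $s_i$ denotes the transposition $(i,i+1)$ and $g_i=g_{s_i}$. Our aim is the following theorem.

\begin{thm}\label{main2}
For every $f\in\GapP$, there is a polynomial time algorithm that computes from $I$ two permutations $u\le v$ in a symmetric group and two nonnegative integers $k$ and $a$ such that
\[
[q^k]\,R^{\red}_{u,v}(q)=2^af(I).
\]
\end{thm}

Lemma \ref{free} is not available here, so we first find a substitute for it. Put
\[
\delta_i=g_1g_2\cdots g_i.
\]
By a \emph{$\delta$-word} we mean a product $\beta=\delta_{i_1}\cdots\delta_{i_m}$ in the Hecke algebra of $S_n$. Let $\pi(\beta)\in S_n$ be the permutation obtained by replacing each $g_i$ with $s_i$. Since $\pi(\delta_{i-1})$ has order $i$, we have $s_i=\pi(\delta_{i-1}^{\,i-1}\delta_i)$ for $i\ge2$. So for each permutation one can find, in polynomial time, a $\delta$-word that represents it.

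\begin{lem}\label{lorenz}
Let $\beta=\delta_{i_1}\cdots\delta_{i_m}$ be a $\delta$-word. In $S_{m+n}$, let
\[
v=\prod_{j=1}^m(s_{m-j+1}s_{m-j+2}\cdots s_{m+i_j}),\qquad
u=\prod_{j=1}^m(s_{m-j+1}s_{m-j+2}\cdots s_{m-1}),
\]
where the first factor of $u$ is empty. Then $u\le v$, and
\[
\R_{u,v}=t^m\theta(\beta),\qquad \ell_T(vu^{-1})=m+\ell_T(\pi(\beta)).
\]
\end{lem}

\pf Multiplying on the right by the $j$-th factor of $v$ moves the entry in position $m-j+1$ to the right. This entry equals $m-j+1$ and is smaller than every entry that it passes. So the word for $v$ is reduced. The same holds for $u$, and $u$ is a subword of $v$.

Put $P_j=g_{m-j+1}\cdots g_{m-1}$ and $D_j=g_{m+1}\cdots g_{m+i_j}$. Let
\[
U_j=P_1\cdots P_j,\qquad V_j=(P_1g_mD_1)\cdots(P_jg_mD_j).
\]
Let $h$ be a product of generators $g_i$ with $i>m$. We claim that
\begin{equation}\label{step}
\theta(V_j\,h\,U_j^{-1})=t\,\theta(V_{j-1}\,D_jh\,U_{j-1}^{-1}).
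\end{equation}
Write $a=m-j+1$ and $Q=g_{a+1}\cdots g_m$, so that $P_jg_m=g_aQ$. The braid relations give $(g_aQ)g_i=g_{i+1}(g_aQ)$ for $a\le i<m$. Hence $g_aQP_j=QP_jg_m$, that is, $P_jg_mP_j^{-1}=Q^{-1}g_aQ$. Since $P_j$ commutes with $D_jh$,
\[
V_j\,h\,U_j^{-1}=V_{j-1}\,Q^{-1}g_aQ\,D_jh\,U_{j-1}^{-1}.
\]
Apart from the displayed $g_a$, the right-hand side involves only generators of index greater than $a$. So \eqref{step} follows from Lemma \ref{trace}(ii). Applying it for $j=m,\ldots,1$ gives $\R_{u,v}=t^m\theta(D_1\cdots D_m)$. The product $D_1\cdots D_m$ is $\beta$ with all indices shifted by $m$, so its trace is $\theta(\beta)$.

The same identities hold in the symmetric group. At each step we delete a factor $s_a$ from a product whose other factors fix $a$. This removes the point $a$ from a cycle and lowers $\ell_T$ by one. \qed

\medskip

For example, $\beta=\delta_1^3$ gives $u=32145$ and $v=45321$. Here $\R_{u,v}=t^3f_4=t^6+2t^4$ and $\ell_T(vu^{-1})=4$, so $R^{\red}_{u,v}=q^2+1$.

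For a $\delta$-word $\beta$, write
\[
\rho_\beta(x)=\big(\theta(\beta)/t^{\ell_T(\pi(\beta))}\big)^*.
\]
By Lemma \ref{lorenz}, this is a reduced $R$-polynomial with its coefficients listed from the top. The same is true of any product of polynomials $\rho_\beta$, as we see by taking direct sums of permutations. We need two special cases.

\begin{lem}\label{aux}
\begin{itemize}
\item[{\rm (i)}] For $\beta=\delta_1^{2d+1}$, we have $\rho_\beta=1+x^2+\cdots+x^{2d}$.
\item[{\rm (ii)}] For $\beta=\delta_1^4\delta_2\delta_1^8\delta_2$, we have $\rho_\beta=(1+x)E(x)$, where $E$ is a polynomial of degree $13$ with $E(1)=8$.
\end{itemize}
\end{lem}

\pf In (i), $\theta(\beta)=f_{2d+2}$ and $\pi(\beta)$ is a transposition. The formula follows from \eqref{fib}.

In (ii), $\beta=g_1^5g_2g_1^9g_2$ and $\pi(\beta)$ is a $3$-cycle, so $\rho_\beta$ has degree $14$. Substitute $g_1^9=f_8+f_9g_1$. By Lemma \ref{trace},
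\[
\theta(g_1^5g_2^2)=(1+t^2)f_6,\qquad \theta(g_1^5g_2g_1g_2)=\theta(g_1^6g_2g_1)=tf_8.
\]
Therefore
\[
\theta(\beta)=f_8\big((1+t^2)f_6+tf_9\big).
\]
At $z=\mathrm{i}$, we have $x=-1$, $t=2\mathrm{i}$ and $f_k=k\,\mathrm{i}^{k-1}$. The second factor is then $-18\mathrm{i}+18\mathrm{i}=0$, so $1+x$ divides $\rho_\beta$. Near $t=0$, we have $f_{2k}=kt+O(t^3)$ and $f_9=1+O(t^2)$. Hence $\rho_\beta(1)=4\cdot(3+1)=16$. \qed

\medskip

The next lemma plays the role of Lemma \ref{window}.

\begin{lem}\label{extract}
Let $\tau_1,\ldots,\tau_\mu$ be transpositions in $S_n$, and let $\varepsilon_1,\ldots,\varepsilon_\mu\in\{1,-1\}$. Let $\kappa$ be the coefficient of $e$ in
\[
(1+\varepsilon_1\tau_1)(1+\varepsilon_2\tau_2)\cdots(1+\varepsilon_\mu\tau_\mu)\in\mathbb Z[S_n].
\]
In time polynomial in $n$ and $\mu$, one can construct $u$, $v$ and $k$ such that $[q^k]R^{\red}_{u,v}=8^{\mu+1}\kappa$.
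\end{lem}

\pf For each $j$, choose $\delta$-words $A_j$ and $B_j$ of polynomial length such that
\[
\pi(B_j)=\pi(A_j)^{-1},\qquad \pi(A_j)\,s_1\,\pi(B_j)=\tau_j.
\]
Let $\lambda$ be the total number of generators $g_i$ in all these words. Put
\[
d=1+13(\mu+1)+\lambda+\mu,\qquad K=4d.
\]
Let $k_j=K$ if $\varepsilon_j=-1$, and let $k_j=(\mu+1)K$ if $\varepsilon_j=1$. Consider the $\delta$-word
\[
\beta=\prod_{j=1}^{\mu}A_j\,g_1^{k_j}\,B_j.
\]
Every $k_j$ is even, so $\pi(\beta)=e$ and $\rho_\beta=\theta(\beta)^*$.

The eigenvalues of $g_1$ are $z$ and $-z^{-1}$. So for even $k$,
\[
g_1^k=\frac{z^k}{z+z^{-1}}\,(C_++x^kC_-),\qquad C_+=g_1+z^{-1},\quad C_-=z-g_1.
\]
For $T\subseteq\{1,\ldots,\mu\}$, let $h_T$ be obtained from $\beta$ by replacing $g_1^{k_j}$ with $C_-$ for $j\in T$, and with $C_+$ for $j\notin T$. Put $k(T)=\sum_{j\in T}k_j$ and $H_T=z^{-\lambda-\mu}\theta(h_T)$. Then
\[
\rho_\beta=(1+x)^{-\mu}\sum_Tx^{k(T)}H_T.
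\]
The exponents of $z$ in $\theta(h_T)$ lie between $-\lambda-\mu$ and $\lambda+\mu$, and they have the parity of $\lambda+\mu$. So $H_T$ is a polynomial in $x$ of degree at most $\lambda+\mu$. At $z=1$, the element $C_\pm$ becomes $1\pm s_1$. Hence $H_{T_0}(1)=\kappa$ for $T_0=\{j:\varepsilon_j=-1\}$.

Multiply $\rho_\beta$ by $\mu+1$ copies of the polynomial in Lemma \ref{aux}(ii), and by the polynomial in Lemma \ref{aux}(i). The product comes from a reduced $R$-polynomial, and it equals
\begin{equation}\label{blocks}
\sum_Tx^{k(T)}\,F_T(x)\,(1+x^2+\cdots+x^{2d}),\qquad F_T=(1+x)E^{\mu+1}H_T.
\end{equation}
We have $\deg F_T\le d$. So the summand indexed by $T$ involves only the exponents from $k(T)$ to $k(T)+3d$.

Each $k(T)$ is a multiple of $K>3d$. If $T$ is a proper subset of $T_0$, then $k(T)<k(T_0)$. If $T$ is not a subset of $T_0$, then $k(T)\ge(\mu+1)K>k(T_0)$. Thus only $T_0$ contributes to the coefficient of $x^{k(T_0)+d}$ in \eqref{blocks}. This coefficient is the sum of those coefficients of $F_{T_0}$ whose index has the parity of $d$. Since $F_{T_0}(-1)=0$, it equals
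\[
\tfrac12F_{T_0}(1)=E(1)^{\mu+1}H_{T_0}(1)=8^{\mu+1}\kappa.
\]
All the words used have polynomial length, which completes the proof. \qed

\medskip

We shall express $\kappa$ as a signed count of matchings. For a graph $\Gamma$ whose edges $\eta$ have weights $\varepsilon(\eta)$, let
\[
\mathcal M(\Gamma)=\sum_{A}\prod_{\eta\in A}\varepsilon(\eta),
\]
where $A$ ranges over all matchings of $\Gamma$, perfect or not.

\begin{lem}\label{match}
Let $\Gamma$ be a simple graph on $\{1,\ldots,n\}$, with maximum degree at most $5$, girth greater than $18$ and weights $\pm1$. Choose a proper edge coloring with $9$ colors, and list the edges one color class after another. Let $\tau_\eta$ be the transposition of the two ends of $\eta$. Then $\mathcal M(\Gamma)$ is the coefficient of $e$ in
\[
\prod_\eta(1+\tau_\eta)\ \prod_\eta\big(1+\varepsilon(\eta)\tau_\eta\big),
\]
where both products are taken in the order of the list.
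\end{lem}

\pf Such a coloring exists and can be found greedily. For a set $A$ of edges, let $c_A$ be the ordered product of their transpositions. It suffices to show that $c_Ac_B=e$ if and only if $A=B$ and $A$ is a matching. One direction is clear.

Suppose that $c_Ac_B=e$. Put a token on each vertex. Swap tokens along the edges of $A$ in order, and then along the edges of $B$ in order. Each token follows a closed walk of length at most $18$. By the assumption on the girth, the edges of this walk form a tree. So a token that crosses an edge must cross it twice, and hence $A=B$.

If $A$ is not a matching, take two edges $\eta$ and $\eta'$ of $A$ that share a vertex $y$ and are consecutive, in this order, among the edges of $A$ at $y$. In the first round, the token that enters $y$ along $\eta$ leaves it along $\eta'$. To return to its starting point in a tree, it must recross $\eta'$ before it recrosses $\eta$. This is impossible, because $\eta$ precedes $\eta'$ in the second round as well. \qed

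\begin{lem}\label{gadget}
Let $G$ be a black graph with $m$ edges and no isolated vertices. One can construct in polynomial time a graph $\Gamma$ as in Lemma \ref{match} such that $\mathcal M(\Gamma)=4^mZ_G$.
\end{lem}

\pf By a \emph{gadget} we mean a complete graph on four vertices $y_0,y_1,y_2,y_3$, in which the three edges at $y_0$ have weight $-1$ and the other three have weight $1$. If $j$ of the vertices $y_1,y_2,y_3$ are deleted, then the value of $\mathcal M$ on the remaining graph is
\[
-2,\quad 0,\quad 0,\quad 1\qquad\text{for } j=0,1,2,3.
\]

For each edge $\eta$ of $G$, take a vertex $p_\eta$. For each vertex $i$ of $G$, of degree $d_i$, take $d_i$ gadgets, one for each edge $\eta$ at $i$, and arrange them cyclically. Join $y_1$ of each gadget to $y_2$ of the next one by an edge of weight $-2$. Join $y_3$ of the gadget for $\eta$ to $p_\eta$. Give one of these last $d_i$ edges weight $-1$, and the others weight $1$. We allow parallel edges for the moment, and we call the edges just added \emph{external}.

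Fix the external edges of a matching, and sum over the edges inside the gadgets. The result is zero unless each gadget uses all or none of its three external edges. The gadgets of $i$ are linked cyclically, so they all make the same choice. If they use none, their total weight is $(-2)^{d_i}$. If they use all, it is $-(-2)^{d_i}$. Each $p_\eta$ is covered at most once, so the vertices $i$ of the second kind form an independent set of $G$, and every independent set arises once. Since $\sum_id_i=2m$, the value of $\mathcal M$ is $4^mZ_G$.

Replace each edge of weight $-2$ by two parallel edges of weight $-1$. This does not change $\mathcal M$, and the maximum degree is now at most $5$. Next, replace each edge by a path of length $11$. The first edge of the path inherits the weight, and the other edges have weight $1$. Attach a pendant edge of weight $-1$ to each interior vertex of the path.

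The matchings in which some interior vertex is not covered by a path edge cancel, by switching the pendant edge at the first such vertex. On each path two configurations remain. One uses neither end and has weight $1$. The other uses both ends and has the weight of the original edge. So $\mathcal M$ is again unchanged. The final graph is simple and has girth at least $22$. \qed

\medskip

\noindent{\it Proof of Theorem \ref{main2}.}
By Theorem \ref{cook} and Lemma \ref{expr}, we can construct a black graph $G$ with $Z_G=f(I)$. Joining $G$ with $K_1$ and with $K_2\sqcup K_3$ adds $0$ to $Z_G$, so we may assume that $G$ has no isolated vertices. Let $m$ be its number of edges. Lemmas \ref{gadget} and \ref{match} give transpositions $\tau_1,\ldots,\tau_\mu$ and signs for which $\kappa=4^mf(I)$. Lemma \ref{extract} then gives $u$, $v$ and $k$ with
\[
[q^k]\,R^{\red}_{u,v}=2^{3\mu+3+2m}f(I),
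\]
as required. \qed

\medskip

We conclude with the consequences of the two theorems.

\begin{cor}\label{cor}
Let $c(u,v,k)$ denote either $[q^k]R_{u,v}$ for right-angled Coxeter groups, or $[q^k]R^{\red}_{u,v}$ for symmetric groups.
\begin{itemize}
\item[{\rm (i)}] Deciding whether $c(u,v,k)=0$ is $\CeP$-complete, and deciding whether $c(u,v,k)>0$ is $\mathsf{PP}$-complete.
\item[{\rm (ii)}] If $|c(u,v,k)|$ is in $\ShP$, or more generally if some function in $\ShP$ has the same zeros as $c$, then the polynomial hierarchy collapses to its second level.
\item[{\rm (iii)}] Suppose that $c(u,v,k)$ is written as a signed count of objects of polynomial size, whose membership and signs are computable in polynomial time. Suppose that there is an involution on these objects, computable in polynomial time, that reverses the signs outside its fixed points and whose fixed points all have the same sign for each $(u,v,k)$. Then the same collapse occurs.
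\end{itemize}
\end{cor}

\pf The function $c$ is in $\GapP$. By Theorems \ref{main1} and \ref{main2}, the sign of any function in $\GapP$ can be read from a single value of $c$. This proves (i).

Under the hypothesis of (ii), the zeros of $c$ form a language in $\mathsf{coNP}$, so $\CeP\subseteq\mathsf{coNP}$ by (i). By Theorem \ref{tarui}, the polynomial hierarchy is then contained in $\mathsf{NP}^{\mathsf{NP}}$.

In (iii), the fixed points can be recognized in polynomial time and their number is $|c(u,v,k)|$. So (ii) applies. \qed

\end{document}
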